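\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\id}{id}

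\begin{document}

\title[Prime orbit theorems by eigenvalues and traces]{Prime orbit theorems for expanding Thurston maps:\\ a short proof by eigenvalues and traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Li and T.~Zheng counted the primitive periodic orbits of high iterates of an expanding Thurston map, ordered by the sums of an eventually positive H\"older potential. The count is asymptotic to the logarithmic integral unless the potential is cohomologous to a constant, and the error is exponentially smaller than the main term if the potential is strongly non-integrable. We give a short proof of both statements. Sums over periodic points are approximated by traces of finite matrices, so that only eigenvalues have to be estimated. One $L^2$ argument, applied to a single eigenfunction, then replaces Dolgopyat's iteration. We also recover the sharper theorem for Latt\`es maps.
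\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Thurston map is a branched covering of the $2$-sphere $S^2$, of degree at least two, whose critical points have finite forward orbits. The expanding ones were studied by M.~Bonk and D.~Meyer \cite{BM17} and by P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09}. They include all postcritically-finite rational maps without periodic critical points, but in general they carry no smooth structure. Their natural geometry is given by the so-called visual metrics.

The analogy between periodic orbits and prime numbers has a long history in hyperbolic dynamics. W.~Parry and M.~Pollicott \cite{PP83} obtained the leading term of the orbit count for weak-mixing Axiom~A flows. Exponential error terms became accessible with the work of D.~Dolgopyat \cite{Do98a}. They were proved by M.~Pollicott and R.~Sharp \cite{PS98} for negatively curved surfaces, and by F.~Naud \cite{Na05} and H.~Oh and D.~Winter \cite{OW17} in hyperbolic complex dynamics. Z.~Li and T.~Zheng \cite{LZa,LZb,LZc} extended this theory to expanding Thurston maps. The purpose of this paper is to give a simpler proof of their counting theorems.

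For a map $G\colon X\to X$ and a function $\varphi\colon X\to\R$, the \emph{length} of a primitive periodic orbit $\gamma$ is $l(\gamma)\coloneqq\sum_{x\in\gamma}\varphi(x)$. Let $\pi_{G,\varphi}(T)$ be the number of such orbits with $l(\gamma)\le T$, and let $\Li(y)\coloneqq\int_2^y \mathrm{d}u/\log u$. In the next two theorems we write
\[
F\coloneqq f^n,\qquad \Phi\coloneqq\phi+\phi\circ f+\dots+\phi\circ f^{n-1},
\]
and $s_0>0$ is the unique zero of the pressure function $t\mapsto P(f,-t\phi)$. We begin with the case in which the answer is most complete.

\begin{thmx}[Latt\`es maps; {\cite[Theorem~A]{LZb}}]\label{thmA}
For every Latt\`es map $f$ there is $N_f\in\N$ such that, for each $n\ge N_f$ and each eventually positive $C^1$ function $\phi\colon\widehat\C\to\R$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\phi$ is not cohomologous to a constant;
\item[(ii)] $\pi_{F,\Phi}(T)\sim\Li(e^{s_0T})$ as $T\to+\infty$;
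\item[(iii)] $\pi_{F,\Phi}(T)=\Li(e^{s_0T})+\bigO(e^{(s_0-\delta)T})$ for some $\delta\in(0,s_0)$.
\end{enumerate}
\end{thmx}

It will be deduced from the main theorem, which reads as follows.

\begin{thmx}[Expanding Thurston maps; {\cite[Theorem~C]{LZb}}]\label{thmB}
For every expanding Thurston map $f$ there is $N_f\in\N$ with the following property. Let $d$ be a visual metric for $f$, let $\alpha\in(0,1]$, let $\phi\colon S^2\to\R$ be eventually positive and $\alpha$-H\"older with respect to $d$, and let $n\ge N_f$.
\begin{enumerate}
\item[(i)] We have $\pi_{F,\Phi}(T)\sim\Li(e^{s_0T})$ as $T\to+\infty$ if and only if $\phi$ is not cohomologous to a constant.
\item[(ii)] If $\phi$ satisfies the $\alpha$-strong non-integrability condition, or merely its consequence \textup{(O)} (see Subsection~\ref{ssSNI}), then for some $\delta\in(0,s_0)$,
\[
\pi_{F,\Phi}(T)=\Li\bigl(e^{s_0T}\bigr)+\bigO\bigl(e^{(s_0-\delta)T}\bigr)\qquad\text{as }T\to+\infty.
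\]
\end{enumerate}
\end{thmx}

The proof works for every $n$ such that $f^n$ has an invariant Jordan curve through the postcritical set. Periodic critical points are allowed. The strong non-integrability condition is generic by \cite{LZc}.

The error term comes from a statement in which the sphere no longer appears.

\begin{thmx}[Subshifts of finite type]\label{thmC}
Let $(\Sigma,\sigma)$ be a mixing one-sided subshift of finite type on at least two symbols. Let $r\in\FF_\theta$ be real-valued and eventually positive, and let $s_0>0$ satisfy $P(\sigma,-s_0r)=0$. If $r$ satisfies condition \textup{(NI)} of Definition~\ref{defNI}, then $\pi_{\sigma,r}(T)=\Li(e^{s_0T})+\bigO(e^{(s_0-\delta)T})$ for some $\delta\in(0,s_0)$.
\end{thmx}

In \cite{LZb}, part (ii) of Theorem~\ref{thmB} is proved by constructing split Ruelle operators and establishing their spectral gap. The norms of their twisted powers are then bounded by means of invariant cones, cutoff functions and Dolgopyat operators. These bounds are carried over to periodic points by a telescoping estimate of D.~Ruelle \cite{Ru90}. The later work \cite{LS25} rests on the same estimates. Part (i), and the passage from the symbolic model back to the sphere, are treated in \cite{LZa} using dynamical Dirichlet series, subshifts coding the invariant curve, and orbifold covers.

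Our proof uses none of these tools. It rests on three observations.

First, norm bounds are more than the problem requires. Consider points of period $k$ and a frequency $b$. If the potential is replaced by one that depends on $\epsilon k+\bigO(\log\abs b)$ coordinates, then the periodic sum changes by an exponentially small amount and becomes the trace of the $k$-th power of a finite matrix. A trace is at most the dimension times the spectral radius, and here the dimension is harmless.

Second, an eigenfunction comes with its own regularity, so there is no induction to close and no cone to preserve. If its eigenvalue is near the unit circle, then by the Pythagorean theorem it almost solves a cohomological equation. Non-integrability rules this out.

Third, the geometric reduction is soft. Orbits on the invariant curve are negligible because a proper subshift has smaller pressure. A circle-valued solution of the cohomological equation descends to the sphere because every point of the curve has an iterated preimage off the curve.

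Several ingredients are borrowed. The coding by tiles and the non-integrability hypothesis are those of Li and Zheng. Comparing two inverse branches at the scale determined by the frequency, and doing so in $L^2$, is Dolgopyat's idea \cite{Do98a}. Arguments through approximate eigenfunctions appear in work on rapid mixing \cite{Do98b,Me18}, where the resulting gap shrinks with the frequency. Locally constant approximation combined with traces is the classical way to continue zeta functions, due to Ruelle, Parry and Pollicott; see \cite[Chapter~5]{PP90}. The smoothing in the final count goes back to Landau. Our contribution is the direct proof of an eigenvalue gap that is uniform in the frequency (Theorem~\ref{thmGap}), its combination with traces, and the short reduction in Section~\ref{sCoding}. We do not recover the operator norm bounds of \cite{LZb}, or the exponent $2+\epsilon$ in the bounds for zeta functions given there. The counting theorems do not need them.

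Sections~\ref{sNotation}--\ref{sAssumptions} contain the notation, the background results and the standing hypotheses. No result of \cite{LZa,LZb,LZc} is used. Section~\ref{sCoding} transfers the problem to a subshift. In Section~\ref{sZeta} we prove Theorems~\ref{thmC} and~\ref{thmB} assuming the eigenvalue gap, which is established in Section~\ref{sCancellation}. Theorem~\ref{thmA} is proved in Section~\ref{sLattes}.

\section{Notation}\label{sNotation}

The imaginary unit is $\I$. The letter $C$ denotes positive constants that may change from line to line. For a real function $\varphi$ on a set $A$, we put $\osc_A\varphi\coloneqq\sup_A\varphi-\inf_A\varphi$.

Let $G$ be a continuous self-map of a compact metric space, and let $\varphi$ be a continuous function. We write $S_k\varphi=S_k^G\varphi\coloneqq\sum_{j=0}^{k-1}\varphi\circ G^j$. A real $\varphi$ is \emph{eventually positive} if $S_k\varphi>0$ everywhere for all large $k$. All periodic orbits then have positive length. Two real functions are \emph{cohomologous} if they differ by $u\circ G-u$ with $u$ real and continuous. Since $\varphi\circ G^j-\varphi=(S_j\varphi)\circ G-S_j\varphi$,
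\begin{equation}\label{eqAverage}
\varphi\text{ is cohomologous to }k^{-1}S_k\varphi\text{ for every }k\in\N.
\end{equation}

\section{Preliminaries}

\subsection{Thermodynamic formalism}

We use the following facts from \cite[Chapter~9]{Wa82}. The pressure $P(G,\varphi)$ is the supremum of $h_\nu(G)+\int\varphi\,\mathrm d\nu$ over invariant probability measures $\nu$, and a maximizing measure is called an \emph{equilibrium state}. Pressure is continuous in $\varphi$, does not increase on passing to a factor, and satisfies $P(G^n,S_n\varphi)=nP(G,\varphi)$. If $G$ has finite positive entropy and $\varphi$ is eventually positive, it follows that $t\mapsto P(G,-t\varphi)$ has exactly one zero and that this zero is positive.

\subsection{Thurston maps}\label{ssThurston}

Let $f$ be a Thurston map, let $\post f$ be the union of the forward orbits of its critical values, and let $\CC\supseteq\post f$ be a Jordan curve. The \emph{$k$-tiles} of $(f,\CC)$ are the closures of the components of $S^2\setminus f^{-k}(\CC)$. Thus the $k$-tiles of $(f^n,\CC)$ are the $nk$-tiles of $(f,\CC)$. The map is \emph{expanding} if the diameters of the $k$-tiles tend to $0$ uniformly. Its entropy is then $\log\deg f$ \cite[Chapter~17]{BM17}.

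Let $f$ be expanding, and let $d$ be a visual metric for $f$ with expansion factor $\Lambda>1$; see \cite[Chapter~8]{BM17}. This metric induces the topology of $S^2$. We need the following properties from \cite{BM17}.

\begin{enumerate}
\item[(T1)] (Proposition~5.16, Lemma~5.17.) The $k$-tiles are finitely many closed Jordan regions covering $S^2$, and a point outside $f^{-k}(\CC)$ lies in only one of them. The map $f^j$ sends each $(k+j)$-tile homeomorphically onto a $k$-tile. If $Y$ is a $k$-tile, then $f^{-j}(Y)$ is the union of the $(k+j)$-tiles sent onto $Y$. If $\varsigma\colon Y\to S^2$ is continuous and $f^j\circ\varsigma=\id$, then $\varsigma(Y)$ is one of these tiles.

\item[(T2)] (Proposition~8.4, Lemma~8.11.) There is $C\ge1$ such that every $k$-tile has diameter in $[C^{-1}\Lambda^{-k},C\Lambda^{-k}]$ and contains a ball of radius $C^{-1}\Lambda^{-k}$.

\item[(T3)] (Theorem~15.1.) There is $N_f\in\N$ such that for every $n\ge N_f$ some Jordan curve $\CC\supseteq\post f$ satisfies $f^n(\CC)\subseteq\CC$.

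\item[(T4)] (Proposition~12.5, Lemma~15.25.) Suppose that $F=f^n$ satisfies $F(\CC)\subseteq\CC$. Then each $(k+1)$-tile of $(F,\CC)$ lies in exactly one $k$-tile, and each $k$-tile is the union of the $(k+1)$-tiles it contains. Moreover, $d(p,q)\le C\Lambda^{-nk}d(F^k(p),F^k(q))$ whenever $p$ and $q$ lie in a common $k$-tile.
\end{enumerate}

The \emph{color} of a $k$-tile $X$ is the $0$-tile $f^k(X)$. There are two colors, and by (T1) every point of $f^{-k}(\CC)$ lies in $k$-tiles of both. Each $k$-tile contains such a point, so (T2) gives:
\begin{enumerate}
\item[(T5)] Every nonempty open set contains $k$-tiles of both colors for all large $k$.
\end{enumerate}

\subsection{Subshifts of finite type}

Let $(\Sigma,\sigma)$ be a topologically mixing one-sided subshift of finite type. Words are always admissible. We write $[w]$ for the cylinder of a word $w$, and $[x]_j$ for the \emph{$j$-cylinder} of sequences that share their first $j$ symbols with $x$. A word $a$ \emph{precedes} $x$ if $ax\in\Sigma$; this depends only on $a$ and $x_0$. For $\theta\in(0,1)$, let $\FF_\theta$ be the space of functions $\psi\colon\Sigma\to\C$ with
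\[
\abs\psi_\theta\coloneqq\sup\bigl\{\theta^{-j}\abs{\psi(x)-\psi(y)}:j\ge0,\ y\in[x]_j\bigr\}<+\infty.
\]
The Ruelle operator of $\psi$ is $\LL_\psi u(x)\coloneqq\sum_{\sigma y=x}e^{\psi(y)}u(y)$.

\begin{theorem}[{\cite[Chapters~2, 3 and~5]{PP90}}]\label{thmRPF}
A real $\varphi\in\FF_\theta$ has a unique equilibrium state $\mu$, and $\mu$ is ergodic. There is a real $g\in\FF_\theta$, cohomologous to $\varphi-P(\sigma,\varphi)$, such that $\LL_g1=1$, $\int\LL_gu\,\mathrm d\mu=\int u\,\mathrm d\mu$ for all continuous $u$, and
\begin{equation}\label{eqGibbs}
C^{-1}e^{S_jg(x)}\le\mu([x]_j)\le Ce^{S_jg(x)}\qquad(x\in\Sigma,\ j\in\N).
\end{equation}
Furthermore, $k^{-1}\log\sum_{\sigma^kx=x}e^{S_k\varphi(x)}\to P(\sigma,\varphi)$.
\end{theorem}

If $\Omega\subseteq\Sigma$ is nonempty and closed with $\sigma(\Omega)\subseteq\Omega$, then every real continuous $\varphi$ has an equilibrium state for $\sigma|_\Omega$, and
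\begin{equation}\label{eqSubPressure}
P(\sigma|_\Omega,\varphi)=\lim_{k\to+\infty}\frac1k\log\sum_Q\sup_{Q\cap\Omega}e^{S_k\varphi},
\end{equation}
where $Q$ runs over the $k$-cylinders that meet $\Omega$; see \cite[Chapter~9]{Wa82}.

\begin{definition}\label{defNI}
A real $r\in\FF_\theta$ satisfies \emph{condition} (NI) if there are $c>0$ and $N_1\in\N$ with the following property. For all $m\ge1$, all $m$-cylinders $Q$ and all $N\ge N_1$, there are words $a,a'$ of length $N$, preceding the points of $Q$, such that
\[
\osc_Q\Delta\ge c\,\theta^m,\qquad\text{where }\Delta(x)\coloneqq S_Nr(ax)-S_Nr(a'x).
\]
\end{definition}

\subsection{Dynamical zeta functions}

Let $r\in\FF_\theta$ be real and eventually positive, with $P(\sigma,-s_0r)=0$ and $s_0>0$. Put
\[
Z_k(s)\coloneqq\sum_{\sigma^kx=x}e^{-sS_kr(x)},\qquad
\zeta(s)\coloneqq\exp\sum_{k\ge1}\frac{Z_k(s)}k=\prod_\gamma\bigl(1-e^{-s\,l(\gamma)}\bigr)^{-1}.
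\]
The series and the product over primitive periodic orbits converge absolutely for $\Re s>s_0$. We call $r$ \emph{lattice} if $v\circ\sigma=e^{\I br}v$ for some real $b\ne0$ and some continuous $v\colon\Sigma\to\C$ of modulus one.

\begin{theorem}[W.~Parry and M.~Pollicott \cite{PP83}, {\cite[Chapter~6]{PP90}}]\label{thmPP}
If $r$ is not lattice, then $(s-s_0)\zeta(s)$ extends holomorphically and without zeros to an open set containing $\{\Re s\ge s_0\}$, and $\pi_{\sigma,r}(T)\sim e^{s_0T}/(s_0T)$.
\end{theorem}

In these references $r$ is positive, and the hypothesis is expressed as weak mixing of the suspension flow. By (\ref{eqAverage}) our $r$ is cohomologous to a positive function in $\FF_\theta$, and this change affects neither the lengths nor the lattice property. Note that Theorem~\ref{thmPP} gives no uniformity in $\Im s$ and no error term.

\section{The Assumptions}\label{sAssumptions}

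We refer to the following hypotheses by number.
\begin{enumerate}
\item[(1)] $f$, $d$, $\alpha$, $\phi$ and $s_0$ are as in Theorem~\ref{thmB}, and $\Lambda$ is the expansion factor of $d$.
\item[(2)] $F=f^n$, $\Phi=S_n^f\phi$, and $\CC\supseteq\post f$ is a Jordan curve with $F(\CC)\subseteq\CC$.
\item[(3)] $(\Sigma,\sigma)$ is a mixing subshift of finite type on $D\ge2$ symbols, $r\in\FF_\theta$ is real and eventually positive, $s_0>0$, and $P(\sigma,-s_0r)=0$. The measure $\mu$ and the function $g$ are those of Theorem~\ref{thmRPF} for $\varphi=-s_0r$.
\item[(4)] $r$ satisfies (NI).
\end{enumerate}
In Section~\ref{sCoding} we assume (1) and (2) and construct data satisfying (3). Subsections~\ref{ssTrace} and~\ref{ssCount} and Section~\ref{sCancellation} use only (3) and (4).

\section{Coding by tiles}\label{sCoding}

In this section tiles are those of $(F,\CC)$ unless stated otherwise.

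\subsection{Construction}

Take the $1$-tiles as symbols, and allow $X'$ to follow $X$ when $X'\subseteq F(X)$. Let $\Sigma$ be the resulting subshift. For a word $w=w_0\cdots w_{k-1}$, set $X_w\coloneqq\bigcap_{j<k}F^{-j}(w_j)$. Since $X_w=(F|_{w_0})^{-1}(X_{w_1\cdots w_{k-1}})$, induction and (T1) show that $X_w$ is a $k$-tile. By (T4), every $k$-tile $X$ arises from exactly one word, namely the one in which $w_j$ is the $1$-tile containing $F^j(X)$. A word $a$ precedes $x$ exactly when the color of $X_a$ is the $0$-tile containing $x_0$. Applying (T5) to the interiors of the two $0$-tiles, we see that $\Sigma$ is mixing.

Let $\chi(x)$ be the single point of $\bigcap_kX_{x_0\cdots x_{k-1}}$. By (T2) and (T4), the map $\chi\colon\Sigma\to S^2$ is continuous and surjective, and
\[
\chi\circ\sigma=F\circ\chi,\qquad\chi([w])=X_w.
\]
A point outside $\bigcup_{j\ge0}F^{-j}(\CC)$ has only one preimage under $\chi$, because each of its iterates lies in only one $1$-tile. Define
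\[
r\coloneqq\Phi\circ\chi,\qquad\theta\coloneqq\Lambda^{-\alpha n},\qquad\Omega\coloneqq\chi^{-1}(\CC).
\]
The set $\Omega$ is a nonempty closed proper subset of $\Sigma$ with $\sigma(\Omega)\subseteq\Omega$.

\begin{lemma}\label{lmCoding}
These data satisfy Assumption \textup{(3)}, and $\mu(\Omega)=0$.
\end{lemma}

\begin{proof}
If $w$ has length $k\ge1$ and $0\le j<n$, then $f^j(X_w)$ is an $(nk-j)$-tile of $(f,\CC)$. Hence $\osc_{[w]}r\le C\theta^k$ by (T2), and $r\in\FF_\theta$. It is eventually positive because $S_kr=(S_{nk}^f\phi)\circ\chi$.

The equilibrium state $\mu$ of $-s_0r$ is ergodic, so $\mu(\Omega)\in\{0,1\}$. It has full support by (\ref{eqGibbs}), so $\mu(\Omega)=0$. Therefore $\chi$ is injective on the full-measure set $\Sigma\setminus\bigcup_j\sigma^{-j}(\Omega)$, and $\chi_*\mu$ has the same entropy as $\mu$. This gives $P(F,-s_0\Phi)\ge P(\sigma,-s_0r)$. The opposite inequality holds because $F$ is a factor of $\sigma$. Thus $P(\sigma,-s_0r)=nP(f,-s_0\phi)=0$.
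\end{proof}

\subsection{Orbits on the invariant curve}

\begin{lemma}\label{lmBoundary}
There is $s_1\in(0,s_0)$ such that $\pi_{F,\Phi}(T)=\pi_{\sigma,r}(T)+\bigO(e^{s_1T})$.
\end{lemma}

\begin{proof}
A periodic orbit of $F$ either lies in $\CC$ or avoids $\bigcup_jF^{-j}(\CC)$. Hence $\chi$ induces a bijection, preserving periods and lengths, between the periodic orbits of $\sigma$ outside $\Omega$ and those of $F$ outside $\CC$. It remains to bound the number of the other orbits.

An equilibrium state of $-s_0r$ for $\sigma|_\Omega$ differs from $\mu$, since $\mu(\Omega)=0$. By the uniqueness of $\mu$, we get $P(\sigma|_\Omega,-s_0r)<0$. Choose $s_1\in(0,s_0)$ with $P(\sigma|_\Omega,-s_1r)<0$. Then by (\ref{eqSubPressure}),
\begin{equation}\label{eqThin}
\sum_{k\ge1}\sum_Q\sup_{Q\cap\Omega}e^{-s_1S_kr}<+\infty,
\end{equation}
where $Q$ runs over the $k$-cylinders meeting $\Omega$.

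A $k$-cylinder contains at most one fixed point of $\sigma^k$. So (\ref{eqThin}) shows that $\sum e^{-s_1l(\gamma)}$ converges when taken over the periodic orbits of $\sigma$ in $\Omega$.

By the inequality in (T4), for large $k$ a $k$-tile contains at most one fixed point of $F^k$. In particular, every iterate of $F$ has finitely many fixed points. For each orbit $\gamma\subseteq\CC$ of period $k$, choose $x\in\Omega$ with $\chi(x)\in\gamma$. Then $S_kr(x)=l(\gamma)$, and for large $k$ the cylinder $[x]_k$ determines $\gamma$. So $\sum e^{-s_1l(\gamma)}$ also converges over the periodic orbits of $F$ in $\CC$. Each of the two families therefore has $\bigO(e^{s_1T})$ members of length at most $T$.
\end{proof}

\subsection{Lattice potentials}

\begin{lemma}\label{lmLattice}
If $r$ is lattice, then $\phi$ is cohomologous to a constant.
\end{lemma}

\begin{proof}
Let $v\circ\sigma=e^{\I br}v$, with $b\ne0$ and $v$ continuous of modulus one. Then $v(x)=e^{\I bS_kr(ax)}v(ax)$ for each word $a$ of length $k$ preceding $x$. Since $S_kr$ factors through $\chi$, for words $a,a'$ of equal length we have
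\begin{equation}\label{eqRatio}
\chi(ax)=\chi(a'y)\quad\Longrightarrow\quad v(x)/v(y)=v(ax)/v(a'y).
\end{equation}
We claim that $\chi(x)=\chi(y)$ implies $v(x)=v(y)$.

Suppose first that $x_0$ and $y_0$ lie in the same $0$-tile. A word $a$ of length $k$ that precedes $x$ then precedes $y$, and $\chi(ax)=\chi(ay)$ because $F^k$ is injective on $X_a$. Let $k\to+\infty$ in (\ref{eqRatio}) with $a'=a$. The uniform continuity of $v$ gives $v(x)=v(y)$.

Otherwise $\chi(x)\in\CC$. By (T5) some $k$-tile is disjoint from $\CC$, and it contains a point $p$ with $F^k(p)=\chi(x)$. This point lies in $k$-tiles $X_a$ and $X_{a'}$ of different colors, which we label so that $a$ precedes $x$ and $a'$ precedes $y$. Then $\chi(ax)=p=\chi(a'y)$. As $p\notin\CC$, the first case applies to $ax$ and $a'y$, and (\ref{eqRatio}) proves the claim.

Since $\chi$ is a quotient map, $v$ descends to a continuous map from $S^2$ to the unit circle. Since $S^2$ is simply connected, this map is $e^{\I bu}$ for a real continuous $u$. The continuous function $\Phi-u\circ F+u$ takes values in $(2\pi/b)\Z$, so it is constant. Finally, $u\circ F-u=(S_n^fu)\circ f-S_n^fu$, and by (\ref{eqAverage}) $\phi$ is cohomologous to $\Phi/n$ with respect to $f$.
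\end{proof}

\subsection{Strong non-integrability}\label{ssSNI}

An \emph{inverse branch} of $f^N$ on a set $U$ is a continuous map $\varsigma\colon U\to S^2$ with $f^N\circ\varsigma=\id$. For two such branches we write
\[
\Delta_{\varsigma_1,\varsigma_2}\coloneqq(S_N^f\phi)\circ\varsigma_1-(S_N^f\phi)\circ\varsigma_2.
\]
By (T1), the next definition is a rewording of \cite[Definition~7.1]{LZb}.

\begin{definition}
The function $\phi$ satisfies the \emph{$\alpha$-strong non-integrability condition} if there are a Jordan curve $\CC'\supseteq\post f$, numbers $N_0,M_0\in\N$ and $\varepsilon\in(0,1)$, and an $M_0$-tile of $(f,\CC')$ of each color, such that the following holds when $Y$ is either of these tiles. Every $M$-tile $X\subseteq Y$ of $(f,\CC')$ with $M\ge M_0$ contains points $p_1,p_2$ such that
\begin{enumerate}
\item[(a)] their distances from each other and from $S^2\setminus X$ are at least $\varepsilon\diam X$;
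\item[(b)] for each $N\ge N_0$ there are inverse branches $\varsigma_1,\varsigma_2$ of $f^N$ on $Y$ with $\abs{\Delta_{\varsigma_1,\varsigma_2}(p_1)-\Delta_{\varsigma_1,\varsigma_2}(p_2)}\ge\varepsilon\,d(p_1,p_2)^\alpha$.
\end{enumerate}
\end{definition}

We use only the following consequence, which involves no curve.

\begin{enumerate}
\item[(O)] There are a nonempty open set $U\subseteq S^2$, $c>0$ and $N_0\in\N$ such that, for every ball $B_d(p,\varrho)\subseteq U$ with $\varrho\le1$ and every $N\ge N_0$, some inverse branches $\varsigma_1,\varsigma_2$ of $f^N$ on $U$ satisfy $\osc_{B_d(p,\varrho)}\Delta_{\varsigma_1,\varsigma_2}\ge c\varrho^\alpha$.
\end{enumerate}

\begin{lemma}\label{lmNI}
The $\alpha$-strong non-integrability condition implies \textup{(O)}, and \textup{(O)} implies that $r$ satisfies \textup{(NI)}.
\end{lemma}

\begin{proof}
For the first assertion, let $U$ be the interior of $Y$. Given a ball $B_d(p,\varrho)\subseteq U$ with $\varrho\le1$, take the least $M\ge M_0$ with $C\Lambda^{-M}<\varrho$, where $C$ is the constant in (T2) for $\CC'$. An $M$-tile of $(f,\CC')$ containing $p$ lies in the ball, and its diameter is at least a fixed multiple of $\varrho$. Now apply (a) and (b) to this tile.

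For the second assertion, use (T5) to fix $k\ge1$ such that $U$ contains $k$-tiles of both colors. Let $Q=[w]$ be an $m$-cylinder. Choose a $k$-tile $X_{w'}\subseteq U$ such that $w'w$ is a word. By (T2), the tile $X_{w'w}$ contains a ball of radius $\varrho=C^{-1}\Lambda^{-n(k+m)}$. For $N\ge N_0+k$, let $\varsigma_1,\varsigma_2$ be the inverse branches of $f^{n(N-k)}=F^{N-k}$ that (O) provides for this ball.

By (T1), $\varsigma_i(X_{w'})$ is an $N$-tile $X_{a_i}$. The word $a_i$ ends in $w'$, because $F^{N-k}(X_{a_i})=X_{w'}$. For $x\in Q$ we thus have $\chi(a_ix)=\varsigma_i(\chi(w'x))$, and hence
\[
S_Nr(a_1x)-S_Nr(a_2x)=\Delta_{\varsigma_1,\varsigma_2}(\chi(w'x)).
\]
As $x$ ranges over $Q$, the point $\chi(w'x)$ ranges over $X_{w'w}$. So the left side has oscillation at least $c\varrho^\alpha=cC^{-\alpha}\theta^k\theta^m$ on $Q$.
\end{proof}

\section{Bounding the zeta function by eigenvalues}\label{sZeta}

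The following theorem is the main estimate of the paper. Its proof is given in Section~\ref{sCancellation}.

\begin{theorem}\label{thmGap}
Assume \textup{(3)} and \textup{(4)}. For every $K\ge1$ there is $\eta\in(0,1)$ with the following property. Let $b\in\R$ and $\psi\in\FF_\theta$ satisfy
\[
\abs b\ge1/\eta,\qquad\norm{\psi-g+\I br}_\infty\le\eta,\qquad\abs\psi_\theta\le K\abs b.
\]
If $\LL_\psi u=\lambda u$ for a locally constant function $u\ne0$, then $\abs\lambda\le1-\eta$.
\end{theorem}

\subsection{The trace estimate}\label{ssTrace}

\begin{prop}\label{propTrace}
Assume \textup{(3)} and \textup{(4)}. There are $C,t_0,b_0>0$, $q\in\N$ and $\rho\in(0,1)$ such that
\[
\abs{Z_k(s_0+t+\I b)}\le C\abs b^q\rho^k\qquad\text{for }k\in\N,\ \abs t\le t_0,\ \abs b\ge b_0.
\]
\end{prop}

\begin{proof}
Let $\eta$ be given by Theorem~\ref{thmGap} for $K\coloneqq1+\abs g_\theta+2\abs r_\theta$, and put $b_0\coloneqq1/\eta$. Choose $\epsilon>0$ with $D^\epsilon(1-\eta)<1$. Then choose $t_0\in(0,1)$ with
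\[
t_0\norm r_\infty\le\eta/2\qquad\text{and}\qquad\theta^\epsilon e^{t_0\norm r_\infty}<1.
\]
Set $\psi\coloneqq g-(t+\I b)r$. Then $\abs\psi_\theta\le K\abs b$. Since $g$ is cohomologous to $-s_0r$,
\[
Z_k(s_0+t+\I b)=\sum_{\sigma^kx=x}e^{S_k\psi(x)}.
\]

Let $M$ be the least positive integer with $K\abs b\theta^M\le\frac\eta2\theta^{\epsilon k}$. Then $D^M\le C\abs b^qD^{\epsilon k}$, where $q\coloneqq\lceil\log D/\log(1/\theta)\rceil$. Choose a point in each $M$-cylinder, and let $\psi_M$ be constant on that cylinder and equal to $\psi$ at the chosen point. We have
\[
\abs{\psi_M}_\theta\le\abs\psi_\theta\qquad\text{and}\qquad\norm{\psi_M-\psi}_\infty\le\tfrac\eta2\theta^{\epsilon k},
\]
so Theorem~\ref{thmGap} applies to $\psi_M$.

The operator $\LL_{\psi_M}$ preserves the space $V$ of functions that are constant on $M$-cylinders, and $\dim V\le D^M$. It sends the indicator function of an $M$-cylinder $Q$ to $e^{\psi_M(Q)}$ times the indicator function of $\sigma(Q)$. Its matrix on $V$ is therefore a weighted adjacency matrix of the graph on $M$-cylinders with an edge $Q\to Q'$ whenever $Q'\subseteq\sigma(Q)$. The closed paths of length $k$ in this graph are exactly the sequences $([\sigma^jx]_M)_{0\le j\le k}$ with $\sigma^kx=x$, and each arises from one $x$. Hence
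\begin{equation}\label{eqTrace}
\biggl|\sum_{\sigma^kx=x}e^{S_k\psi_M(x)}\biggr|=\bigl|\operatorname{tr}(\LL_{\psi_M}|_V)^k\bigr|\le D^M(1-\eta)^k\le C\abs b^q\bigl(D^\epsilon(1-\eta)\bigr)^k.
\end{equation}

Next, $\abs{S_k\psi_M-S_k\psi}\le k\theta^{\epsilon k}$, which is bounded in $k$. Also $\sum_{\sigma^kx=x}e^{S_kg(x)}\le C$ by (\ref{eqGibbs}). Thus
\begin{equation}\label{eqTruncation}
\sum_{\sigma^kx=x}\bigl|e^{S_k\psi_M(x)}-e^{S_k\psi(x)}\bigr|\le Ck\theta^{\epsilon k}\sum_{\sigma^kx=x}\bigl|e^{S_k\psi(x)}\bigr|\le Ck\bigl(\theta^\epsilon e^{t_0\norm r_\infty}\bigr)^k.
\end{equation}
Adding (\ref{eqTrace}) and (\ref{eqTruncation}) proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}\label{ssCount}

The function $r$ is not lattice. Otherwise there would be $b\ne0$ with $Z_k(s_0+\I jb)=Z_k(s_0)$ for all $j\in\Z$ and all $k$. For large $j$, Proposition~\ref{propTrace} would give $Z_k(s_0)=\bigO(\rho^k)$, whereas $k^{-1}\log Z_k(s_0)\to0$ by Theorem~\ref{thmRPF}.

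For $\Re s>s_0$, consider
\[
\Xi(s)\coloneqq-\frac{\zeta'(s)}{\zeta(s)}=\sum_\gamma\sum_{j\ge1}l(\gamma)e^{-sj\,l(\gamma)}.
\]
By Proposition~\ref{propTrace}, the series $\sum_kZ_k(s)/k$ is holomorphic and $\bigO(\abs{\Im s}^q)$ in the region $\abs{\Re s-s_0}<t_0$, $\abs{\Im s}>b_0$. By Cauchy's estimate, its derivative obeys the same bound in a slightly smaller region. Theorem~\ref{thmPP} covers a neighborhood of the remaining compact part of the line $\Re s=s_0$. Hence there is $t_1\in(0,s_0/2)$ such that $\Xi(s)-(s-s_0)^{-1}$ extends holomorphically to a neighborhood of $\{\Re s\ge s_0-t_1\}$ and is $\bigO(\abs s^q)$ in the strip $\abs{\Re s-s_0}\le t_1$.

For $T\in\R$, let $\Psi(T)$ be the sum of $l(\gamma)$ over the pairs $(\gamma,j)$ with $j\ge1$ and $j\,l(\gamma)\le T$. For $h\in(0,1]$, let $\Psi_h(T)$ be the mean of $\Psi(T+u_1+\dots+u_{q+1})$ over $u\in[0,h]^{q+1}$. The function $\Psi_h$ is continuous, and for $\Re s>s_0$,
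\[
\int_\R\Psi_h(T)e^{-sT}\,\mathrm dT=\frac{\Xi(s)}s\biggl(\frac{e^{sh}-1}{sh}\biggr)^{q+1}.
\]
In the strip, away from $s_0$, the right side is $\bigO(h^{-q-1}\abs s^{-2})$. We may therefore apply Laplace inversion on $\Re s=s_0+t_1$ and move the line to $\Re s=s_0-t_1$. Taking the residue at $s_0$ gives, uniformly in $h$ and $T$,
\[
\Psi_h(T)=s_0^{-1}e^{s_0T}(1+\bigO(h))+\bigO\bigl(h^{-q-1}e^{(s_0-t_1)T}\bigr).
\]
By monotonicity, $\Psi_h(T-(q+1)h)\le\Psi(T)\le\Psi_h(T)$. With $\delta\coloneqq t_1/(q+2)$ and $h\coloneqq e^{-\delta T}$, we obtain
\[
\Psi(T)=s_0^{-1}e^{s_0T}+\bigO\bigl(e^{(s_0-\delta)T}\bigr).
\]

Lengths are bounded away from $0$, so $\pi_{\sigma,r}(T)=\bigO(\Psi(T))$, and integration by parts yields
\[
\sum_{j\ge1}\frac{\pi_{\sigma,r}(T/j)}j=\int_0^T\frac{\mathrm d\Psi(u)}u=\int_1^T\frac{e^{s_0u}}u\,\mathrm du+\bigO\bigl(e^{(s_0-\delta)T}\bigr).
\]
The last integral is $\Li(e^{s_0T})+\bigO(1)$. Only $\bigO(T)$ terms on the left are nonzero, so those with $j\ge2$ contribute $\bigO(Te^{s_0T/2})$. Since $\delta<s_0/2$, the theorem follows. \qed

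\subsection{Proof of Theorem~\ref{thmB}}

Take $N_f$ from (T3). For $n\ge N_f$ we can choose $\CC$ as in Assumption (2), so Section~\ref{sCoding} applies.

(i) If $\phi$ is not cohomologous to a constant, then $r$ is not lattice by Lemma~\ref{lmLattice}. Theorem~\ref{thmPP} and Lemma~\ref{lmBoundary} give $\pi_{F,\Phi}(T)\sim e^{s_0T}/(s_0T)\sim\Li(e^{s_0T})$.

Conversely, let $\phi$ be cohomologous to a constant $c$. Then $c>0$ and all lengths lie in $c\N$, so $\pi_{F,\Phi}(jc+c/2)=\pi_{F,\Phi}(jc)$ for all $j\in\N$. The ratio of the corresponding values of $\Li(e^{s_0T})$ tends to $e^{s_0c/2}\ne1$. Hence the asymptotic formula fails.

(ii) By Lemmas~\ref{lmCoding} and~\ref{lmNI}, Theorem~\ref{thmC} applies to $r$. Lemma~\ref{lmBoundary} transfers its conclusion to $F$, after decreasing $\delta$ if necessary. \qed

\section{The cancellation estimate}\label{sCancellation}

We now prove Theorem~\ref{thmGap}. Write $\LL\coloneqq\LL_g$, and let $\norm\cdot$ be the norm of $L^2(\mu)$. By Theorem~\ref{thmRPF}, $\LL$ is the adjoint of the isometry $u\mapsto u\circ\sigma$. In particular, it does not increase $\norm\cdot$.

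Let $\eta$ be small, and suppose that $b$, $\psi$, $u$ and $\lambda$ are as in the theorem but $\abs\lambda>1-\eta$. Normalize $\norm u=1$. In this section the constants $C$ depend only on $\Sigma$, $\theta$, $r$ and $K$. They do not depend on $\eta$, $b$, $\psi$, $u$, or the integer $N$ used below.

Put $B\coloneqq\abs r_\theta/(1-\theta)$, which is positive by (NI). Define $m$ by
\begin{equation}\label{eqScale}
\theta<2B\abs b\theta^m\le1.
\end{equation}
Then $\theta^m\le\eta/(2B)$, and $m\ge1$ when $\eta$ is small.

\smallskip
\emph{Step 1: an approximate cohomological equation.} Let $v\coloneqq e^{\psi-g}u$. Then $\LL v=\lambda u$, so $\langle v,\lambda u\circ\sigma\rangle=\abs\lambda^2$, and
\[
\norm{v-\lambda u\circ\sigma}^2=\norm v^2-\abs\lambda^2\le e^{2\eta}-(1-\eta)^2\le C\eta.
\]
The equality also shows that $\abs\lambda\le e^\eta$. Moreover, $\norm{v-e^{-\I br}u}\le C\eta$. So if $\xi\coloneqq\lambda/\abs\lambda$, then the isometry $Wu\coloneqq\xi e^{\I br}u\circ\sigma$ satisfies $\norm{u-Wu}\le C\sqrt\eta$. By telescoping, the functions
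\[
R_k\coloneqq\abs{u-W^ku}=\bigl|u-\xi^ke^{\I bS_kr}u\circ\sigma^k\bigr|
\]
satisfy $\norm{R_k}\le Ck\sqrt\eta$. Applying $\LL^k$ to the inequality $\abs u\le\abs u\circ\sigma^k+R_k$ gives
\begin{equation}\label{eqModulus}
\LL^k\abs u\le\abs u+\LL^kR_k.
\end{equation}

\smallskip
\emph{Step 2: regularity of the eigenfunction.} Let $o_j(x)\coloneqq\max\{\abs{u(x)-u(y)}:y\in[x]_j\}$. For $j\ge m$ and $y\in[x]_j$, summing over the symbols $a$ that precede $x$, we have
\[
\lambda\bigl(u(x)-u(y)\bigr)=\sum_a\Bigl(e^{\psi(ay)}\bigl(u(ax)-u(ay)\bigr)+\bigl(e^{\psi(ax)}-e^{\psi(ay)}\bigr)u(ax)\Bigr).
\]
Both $\abs{e^{\psi(ax)}}$ and $\abs{e^{\psi(ay)}}$ are at most $\exp(g(ax)+\eta+\abs g_\theta\theta^m)$. For small $\eta$, this is at most $\abs\lambda\theta^{-1/2}e^{g(ax)}$. Using $\abs{e^z-e^{z'}}\le\max\{\abs{e^z},\abs{e^{z'}}\}\abs{z-z'}$, we obtain
\[
o_j\le\theta^{-1/2}\LL\bigl(o_{j+1}+K\abs b\theta^{j+1}\abs u\bigr)\qquad(j\ge m).
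\]
Since $u$ is locally constant, $o_j=0$ for large $j$. Iterating therefore gives
\[
o_j\le K\abs b\theta^j\sum_{k\ge1}\theta^{k/2}\LL^k\abs u\qquad(j\ge m).
\]
Set $H\coloneqq\sum_{k\ge1}\theta^{k/2}\LL^kR_k$, so that $\norm H\le C\sqrt\eta$. By (\ref{eqScale}) and (\ref{eqModulus}),
\begin{equation}\label{eqRegularity}
o_{m+N}\le C\theta^N(\abs u+H)\qquad(N\ge0).
\end{equation}

\smallskip
\emph{Step 3: two inverse branches.} Let $c$ and $N_1$ be as in (NI), and let $N\ge N_1$. We collect the errors in the function
\[
E\coloneqq e^{N\norm g_\infty}\LL^N(R_N+H),\qquad\text{for which}\quad\norm E\le CNe^{N\norm g_\infty}\sqrt\eta.
\]
Each term in the sum defining $\LL^N$ has weight at least $e^{-N\norm g_\infty}$. Hence $R_N(az)+H(az)\le E(z)$ for every $z\in\Sigma$ and every word $a$ of length $N$ preceding $z$.

Fix $x\in\Sigma$, put $Q\coloneqq[x]_m$, and take $a$, $a'$ and $\Delta$ from (NI). Let $y\in Q$. By the definition of $R_N$,
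\[
\bigl|u(az)-\xi^Ne^{\I bS_Nr(az)}u(z)\bigr|\le E(z)\qquad\text{for }z\in\{x,y\}.
\]
By (\ref{eqRegularity}) and the inequality $\abs{u(ax)}\le\abs{u(x)}+R_N(ax)$,
\[
\abs{u(ax)-u(ay)}\le o_{m+N}(ax)\le C\theta^N\bigl(\abs{u(x)}+E(x)\bigr).
\]
Together these give
\[
\bigl|e^{\I b(S_Nr(ax)-S_Nr(ay))}u(x)-u(y)\bigr|\le C\theta^N\abs{u(x)}+CE(x)+E(y).
\]
The same inequality holds with $a'$ in place of $a$. Eliminating $u(y)$ between the two, we find
\begin{equation}\label{eqTwoBranches}
\bigl|e^{\I b(\Delta(x)-\Delta(y))}-1\bigr|\,\abs{u(x)}\le C\theta^N\abs{u(x)}+CE(x)+2E(y)\qquad(y\in Q).
\end{equation}

\smallskip
\emph{Step 4: non-integrability.} Summing a geometric series shows that $\Delta$ has oscillation at most $2B\theta^j$ on each $j$-cylinder in $Q$, for $j\ge m$. Fix $\ell\in\N$, depending only on $B$, $c$ and $\theta$, with $2B\theta^\ell\le c/4$. By (NI), some $y^*\in Q$ satisfies $\abs{\Delta(x)-\Delta(y^*)}\ge c\theta^m/2$. For all $y$ in $Q'\coloneqq[y^*]_{m+\ell}$ we then have
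\[
c\theta^m/4\le\abs{\Delta(x)-\Delta(y)}\le2B\theta^m.
\]
We have $\abs{e^{\I t}-1}\ge\abs t/2$ for $\abs t\le1$. So by (\ref{eqScale}), the first factor in (\ref{eqTwoBranches}) is at least $\kappa\coloneqq c\theta/(16B)$ for $y\in Q'$.

By (\ref{eqGibbs}), $\mu(Q)\le C\mu(Q')$. Averaging (\ref{eqTwoBranches}) over $y\in Q'$ with respect to $\mu$ thus yields
\[
\kappa\abs{u(x)}\le C\theta^N\abs{u(x)}+CE(x)+C\overline E(x),
\]
where $\overline E(x)$ is the $\mu$-mean of $E$ over $[x]_m$. This holds for every $x\in\Sigma$, and $\norm{\overline E}\le\norm E$. Taking norms, we conclude that
\[
\kappa\le C\theta^N+CNe^{N\norm g_\infty}\sqrt\eta.
\]
Choose $N\ge N_1$ so that the first term on the right is less than $\kappa/2$. For all sufficiently small $\eta$ the second term is also less than $\kappa/2$, which is a contradiction. This proves Theorem~\ref{thmGap}, and with it Theorems~\ref{thmB} and~\ref{thmC}. \qed

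\section{Latt\`es maps and smooth potentials}\label{sLattes}

Let $f$ be a Latt\`es map. By \cite[Theorem~3.1]{BM17}, there are a discrete cocompact group $\Gamma$ of orientation-preserving isometries of $\C$, a holomorphic surjection $\Theta\colon\C\to\widehat\C$ whose fibers are the $\Gamma$-orbits, and a map $A(z)=\lambda z+\beta$ with $\abs\lambda>1$, such that $f\circ\Theta=\Theta\circ A$. The canonical orbifold metric $d(p,q)\coloneqq\operatorname{dist}(\Theta^{-1}(p),\Theta^{-1}(q))$ is a visual metric for $f$ \cite[Proposition~8.5]{BM17}.

If $\phi$ is $C^1$, then $\widetilde\phi\coloneqq\phi\circ\Theta$ is $C^1$ and $\Gamma$-invariant. It therefore has bounded gradient, and $\phi$ is Lipschitz with respect to $d$. As in \cite[Section~8]{LZb}, we differentiate sums along backward orbits, but we do so in the covering plane.

\begin{prop}\label{propLattes}
If $\phi$ is $C^1$ and not cohomologous to a constant, then \textup{(O)} holds with $\alpha=1$.
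\end{prop}

\begin{proof}
For a sequence $\tau=(\tau_1,\tau_2,\dots)$ in $\Gamma$, put $A_{\tau,k}\coloneqq A^{-1}\circ\tau_k\circ\dots\circ A^{-1}\circ\tau_1$. These maps contract by the factor $\abs\lambda^{-k}$. Hence
\[
\omega_\tau\coloneqq\sum_{k\ge1}\mathrm d\bigl(\widetilde\phi\circ A_{\tau,k}\bigr)
\]
converges uniformly on $\C$ and is the differential of a $C^1$ function.

Suppose that all the forms $\omega_\tau$ equal a single form $\mathrm du$. Replacing $\tau_1$ by $\tau_1\circ\tau_0$ shows that $u\circ\tau_0-u$ is constant for each $\tau_0\in\Gamma$. These constants define a homomorphism $\Gamma\to\R$. It vanishes on the rotations in $\Gamma$, which have finite order. The group contains a nontrivial rotation, since $\C/\Gamma$ is not a torus, and so each of its translations is a product of two of its rotations. Thus $u$ is $\Gamma$-invariant and descends to a continuous function on $\widehat\C$. Taking $\tau_1=\id$ gives $\mathrm d(u\circ A)=\mathrm d\widetilde\phi+\mathrm du$. Then $\phi$ is cohomologous to a constant, contrary to the hypothesis.

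Hence there are sequences $\tau,\tau'$, a unit vector $\mathbf e$, a number $c>0$ and an open disk $V$ on which $(\omega_\tau-\omega_{\tau'})(\mathbf e)\ge2c$. After replacing $V$ by a small disk around a point with trivial stabilizer, we may assume that the $\Gamma$-translates of $V$ are disjoint and that $\Theta$ maps $V$ isometrically onto an open set $U$. The maps
\[
\varsigma_1\coloneqq\Theta\circ A_{\tau,N}\circ(\Theta|_V)^{-1}\qquad\text{and}\qquad\varsigma_2\coloneqq\Theta\circ A_{\tau',N}\circ(\Theta|_V)^{-1}
\]
are inverse branches of $f^N$ on $U$, and on $V$ we have
\[
\Delta_{\varsigma_1,\varsigma_2}\circ\Theta=\sum_{k=1}^N\bigl(\widetilde\phi\circ A_{\tau,k}-\widetilde\phi\circ A_{\tau',k}\bigr).
\]
For all large $N$, the derivative of this function in the direction $\mathbf e$ is at least $c$ throughout $V$. A ball of radius $\varrho$ in $U$ is the image of a disk of radius $\varrho$ in $V$. So $\Delta_{\varsigma_1,\varsigma_2}$ has oscillation at least $c\varrho$ on it.
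\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Theorem~\ref{thmB} with the metric $d$ above and $\alpha=1$. Its first part shows that (i) and (ii) are equivalent. Its second part and Proposition~\ref{propLattes} show that (i) implies (iii). Clearly (iii) implies (ii).
\end{proof}

\end{document}
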